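\documentclass[11pt,oneside]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\PP{\mathbb{P}}
\def\Ga{\mathbb{G}_a}
\def\cL{\mathcal{L}}
\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\fg{\mathfrak{g}}
\DeclareMathOperator{\pp}{pp}

\title{On Waring's problem for rational functions with irrational poles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11P05 (primary), 11G35, 14G05, 20G30 (secondary).}

\begin{document}

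\begin{abstract}
Let $K$ be a number field and let $f\in K(x)$. The easier Waring problem for $f$ asks whether every element of $K$ is a signed sum of boundedly many values of $f$. Poonen proved that this holds for non-constant $f$ whose poles are all $K$-rational. We show that a single rational pole is enough, provided that every pole has degree at most two over $K$, or that at most three poles are irrational. The orders of the poles are arbitrary. This settles the problem for all functions with at most four poles, and in particular in degree at most four: the only obstructions are local. We prove the same statements for morphisms from punctured projective lines to unipotent groups.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $K$ be a number field. This paper studies the following property of rational functions, modelled on Wright's signed variant of Waring's problem \cite{Wri34}.

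\begin{defn}\label{def:EWP}
A function $f\in K(x)$ \emph{satisfies (EWP)}, the easier Waring problem, if there exists $n$ such that for every $c\in K$ the equation
\begin{equation}\label{eq:waring}
f(x_1)+\dots+f(x_n)-f(y_1)-\dots-f(y_n)=c
\end{equation}
has a solution in elements $x_i,y_i\in K$ that are not poles of $f$.
\end{defn}

For a non-constant polynomial this follows by taking finite differences. For a rational function, taking differences creates new poles, and the property may fail. Indeed, if $f$ has no pole in $\PP^1(K_v)$ for some place $v$, then the left side of \eqref{eq:waring} is bounded in $K_v$. Hence $f$ must have a pole over every completion of $K$.

\begin{question}\label{que:main}
Let $f\in K(x)$.
\begin{enumerate}
\item If $f$ has a pole over every completion of $K$, does it satisfy (EWP)?
\item In particular, is one pole in $\PP^1(K)$ sufficient?
\end{enumerate}
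\end{question}

Equation \eqref{eq:waring} was studied by Poonen \cite{Poo04}. He proved (EWP) for non-constant functions \emph{all} of whose poles lie in $\PP^1(K)$, and asked whether, for arbitrary $f$ and large $n$, the equation obeys a local-global principle. Im and Larsen \cite{IL20} proved (EWP) for non-constant Laurent polynomials over any field of characteristic zero, and determined which functions of degree two over $\Q$ satisfy it. They also pointed out the wide gap between the known necessary and sufficient conditions. In each of these positive results every pole is rational, and we know of no earlier general theorem that allows irrational poles.

A simple example shows how such poles can cancel. Take $f(x)=x+1/(x^2+1)$ and $h(x)=f(x)+f(-1/x)$. Then
\[
h(x)=x-\frac1x+1\qquad\text{and}\qquad 2h(2x)-h(x)=3x+1,
\]
and (EWP) follows. This works because $x\mapsto-1/x$ fixes the poles $\pm\sqrt{-1}$. A non-trivial M\"obius transformation has at most two fixed points, so further irrational poles call for a different argument.

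\subsection{Main results}

\subsubsection{Rational functions}
Poles are points of $\PP^1(\overline K)$ and are counted without multiplicity. The \emph{degree} of a point is the degree over $K$ of its field of definition, and a point of degree one is called \emph{rational}.

\begin{defn}\label{def:admissible}
A finite Galois-stable set $\Sigma\subset\PP^1(\overline K)$ is \emph{admissible} if at least one of the following holds:
\begin{enumerate}
\item every point of $\Sigma$ has degree at most two;
\item at most three points of $\Sigma$ are irrational.
\end{enumerate}
\end{defn}

In (1), the number of points is arbitrary and they may lie in different quadratic extensions. Our first theorem answers Question \ref{que:main}(2) for admissible sets of poles.

\begin{thmx}\label{thm:A}
Let $f\in K(x)$ have an admissible set of poles, at least one of which is rational. Then $f$ satisfies (EWP). Moreover, the $x_i$ and $y_i$ in \eqref{eq:waring} can be chosen outside any given finite set.
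\end{thmx}

For instance, the theorem applies over $\Q$ to
\[
x+\frac{1}{x^3-x-1}\qquad\text{and}\qquad x^2+\sum_{j=1}^{r}\frac{1}{(x^2+x+j)^j}\quad(r\geq1).
\]
It gives a positive answer to Poonen's question for the functions it covers, since every $c$ is represented. It also answers Question \ref{que:main} completely when there are at most four poles.

\begin{thmx}\label{thm:B}
Let $f\in K(x)$ have at most four poles, of arbitrary orders. Then the following are equivalent:
\begin{enumerate}
\item $f$ satisfies (EWP).
\item $f$ has a pole in $\PP^1(K_v)$ for every place $v$ of $K$.
\item $f$ has a rational pole.
\end{enumerate}
In particular, these conditions are equivalent whenever $\deg f\leq4$.
\end{thmx}

In some cases the signs can be removed. The next corollary extends the results of \cite{IL20} on sums of values of odd Laurent polynomials and of functions of degree two.

\begin{cor}\label{cor:sums}
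Let $f\in K(x)$ have a rational pole. Assume that $f$ is odd with an admissible set of poles, or that $\deg f=3$. Then there exists $n$ such that every element of $K$ is a sum of $n$ values of $f$. In degree three, the rational pole is also necessary.
\end{cor}

\subsubsection{Morphisms to unipotent groups}
Larsen and Nguyen \cite{LN19} formulated Waring's problem for morphisms $\mathbb{A}^1\to G$ to an algebraic group, and studied it, with and without inverses, for unipotent $G$. We allow the affine line to be replaced by a line with an admissible set of punctures.

\begin{thmx}\label{thm:C}
Let $G$ be a unipotent algebraic $K$-group, let $\Sigma$ be admissible, put $U=\PP^1\smallsetminus\Sigma$, and let $\varphi:U\to G$ be a $K$-morphism. Assume that $\chi\circ\varphi$ has a rational pole for every non-trivial $K$-homomorphism $\chi:G\to\Ga$. Then there exists $n$ such that every element of $G(K)$ has the form
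\[
\varphi(x_1)\varphi(y_1)^{-1}\cdots\varphi(x_n)\varphi(y_n)^{-1},\qquad x_i,y_i\in U(K).
\]
If $|\Sigma|\leq4$, then the assumption on the functions $\chi\circ\varphi$ is also necessary.
\end{thmx}

The positive statements above rest on the existence of certain identities between rational functions.

\begin{thmx}\label{thm:D}
Let $V$ be a finite-dimensional $K$-vector space, and let $F\in K(x)\otimes_KV$ have an admissible set of poles. Then the following are equivalent:
\begin{enumerate}
\item $\lambda\circ F$ has a rational pole for every non-zero linear form $\lambda$ on $V$.
\item For every $v\in V$ there exist $v_0\in V$, signs $\epsilon_1,\dots,\epsilon_N$ and non-constant $g_1,\dots,g_N\in K(x)$ such that
\begin{equation}\label{eq:identity}
xv=v_0+\sum_{i=1}^N\epsilon_iF(g_i(x)).
\end{equation}
\end{enumerate}
\end{thmx}

\subsection{Further discussion of the main results}

The strategy of cancelling poles in a signed sum of functions $f\circ g_i$ goes back to \cite{Poo04}. We construct \eqref{eq:identity} in three steps:
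\begin{enumerate}
\item Removal of a cubic orbit of poles, at the price of new quadratic poles (Proposition \ref{prop:cubic}).
\item Removal of all quadratic poles, at the price of new rational poles (Proposition \ref{prop:quadratic}).
\item Passage from rational poles to a linear polynomial (Proposition \ref{prop:split}).
\end{enumerate}
The third step is a vector-valued form of Poonen's theorem. The first two steps are the new ones. In both of them a rational pole has to survive the cancellation, since otherwise the resulting identity is of no use.

Step (2) relies on the fact that the affine group of $K$ acts transitively on $L\smallsetminus K$ for each quadratic extension $L/K$. Using almost invariant finite sets, we find many M\"obius transformations that send the quadratic poles into a much smaller number of points. A linear relation among the principal parts then exists for dimension reasons. This way of counting is the one behind the Ore condition for group algebras of amenable groups, an argument due to Tamari \cite{Tam54}. We carry out the construction with generic parameters, so that each summand has a rational pole that no other summand has. Every non-trivial combination then keeps a rational pole.

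For a cubic extension $L=K(\theta)$, the affine group has infinitely many orbits on $L\smallsetminus K$, and this count breaks down. In Step (1) we use instead the maps of degree two given by the secant method for the minimal polynomial $m$ of $\theta$. Their fibers over $\theta$ lie in just two orbits of the group of translations. Substitutions $g$ that force $m\circ g$ to factor also appear in Schinzel's work on prime factors of polynomial values \cite{Sch67}.

\subsection{Future questions and directions}

We do not answer Question \ref{que:main} in general, and there are two separate difficulties once five poles are present. First, our constructions do not remove a general orbit of degree four, so we do not know whether $x+1/(x^4-x-1)$ satisfies (EWP) over $\Q$. Secondly, the local conditions no longer force a rational pole. The function $1/((x^3-19)(x^2+x+1))$ has a pole over every completion of $\Q$, but none over $\Q$. It admits no identity of the form \eqref{eq:identity}, as one sees by evaluating at $x=\infty$, so a positive answer for it would need another method.

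It would also be interesting to know when signs can be avoided in Theorem \ref{thm:A}, and whether $n$ can be bounded in terms of $\deg f$ and $K$ alone.

\subsection{Structure of the paper}

Section \ref{sec:prelim} collects four standard lemmas. Section \ref{sec:properties} introduces signed sums of substitutions and treats rational poles. Section \ref{sec:cancellation} contains the cancellation of quadratic and cubic poles. Theorems \ref{thm:A}--\ref{thm:D} and Corollary \ref{cor:sums} are deduced in Section \ref{sec:proofs}.

\subsection{Conventions}
\begin{itemize}
\item $K$ is a number field and $V$ is a finite-dimensional $K$-vector space. Thus $\dim_\Q V$ is finite.
\item We write $V(x)=K(x)\otimes_KV$. A pole of $F\in V(x)$ is a pole of one of its coordinates, and its order is the largest order among the coordinates.
\item M\"obius transformations are defined over $K$.
\item For a Laurent series $u$ in a variable $\xi$, we write $\pp u$ for the sum of its terms of negative degree.
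\end{itemize}

\section{Preliminaries}\label{sec:prelim}

\subsection{Almost invariant sets and Nakayama's lemma}

\begin{lem}[F{\o}lner sets]\label{lem:folner}
Let $Z$ be a finite subset of an abelian group. Then the group has a non-empty finite subset $\cA$ with $|\cA+Z|\leq2|\cA|$.
\end{lem}

\begin{proof}
The subgroup generated by $Z$ is isomorphic to $\Z^\rho\times E$ with $E$ finite. Take $\cA=\{1,\dots,N\}^\rho\times E$ with $N$ large.
\end{proof}

\begin{lem}[{\cite[Corollary 2.5]{AM69}, applied to $M/M'$}]\label{lem:nakayama}
Let $I$ be an ideal in a commutative ring, let $M$ be a finitely generated module, and let $M'$ be a submodule with $M=M'+IM$. Then $\beta M\subseteq M'$ for some $\beta\in1+I$.
\end{lem}

\subsection{Local points of finite sets}

\begin{lem}\label{lem:local}
Let $\Sigma\subset\PP^1(\overline K)$ be a Galois-stable set with $|\Sigma|\leq4$ and no rational point. Then there is a finite place $v$ such that $\Sigma$ has no point over $K_v$.
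\end{lem}

\begin{proof}
We may assume that $\Sigma$ is non-empty. Let $\Gamma$ be the Galois group of its splitting field. Either $\Gamma$ is transitive on $\Sigma$, or it has two orbits of size two. A finite group is not the union of the conjugates of a proper subgroup, nor the union of two proper subgroups. So in both cases some $\sigma\in\Gamma$ fixes no point of $\Sigma$. By Chebotarev's theorem, $\sigma$ is a Frobenius element at some unramified place $v$, and this place is as required.
\end{proof}

\subsection{Unipotent groups}

Let $G$ be a unipotent $K$-group, and let $\fg=\fg_1\supseteq\fg_2\supseteq\cdots$ be the lower central series of its Lie algebra. The exponential map $\fg\to G$ is an isomorphism of varieties. The sets $G_i=\exp(\fg_i)$ are normal subgroups of $G(K)$, and $G_i/G_{i+1}\simeq\fg_i/\fg_{i+1}$. The abelianization of $G$ is the vector group $\fg/\fg_2$, and the $K$-homomorphisms $G\to\Ga$ are the linear forms on it.

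\begin{lem}\label{lem:unipotent}
Let $Y\subseteq G(K)$ satisfy $1\in Y=Y^{-1}$, and assume that $Y$ maps onto $\fg/\fg_2$. Then $Y^N=G(K)$ for some $N$.
\end{lem}

\begin{proof}
The iterated commutator of $i$ elements of $G(K)$ lies in $G_i$. Its class in $G_i/G_{i+1}$ is the iterated Lie bracket of their images in $\fg/\fg_2$. This bracket is $K$-multilinear and its values span $\fg_i/\fg_{i+1}$, so every element of $\fg_i/\fg_{i+1}$ is a sum of at most $\dim G$ of its values. Hence $Y^{N_i}\cap G_i$ maps onto $G_i/G_{i+1}$ for some $N_i$. Take $N$ to be the sum of the $N_i$ over the finitely many $i$ with $\fg_i\neq0$.
\end{proof}

\section{Properties of signed sums of substitutions}\label{sec:properties}

\begin{defn}
For $F\in V(x)$, let $\cL(F)$ be the additive subgroup of $V(x)$ generated by the constants $V$ and by the functions $F\circ g$, where $g\in K(x)$ is non-constant. Put
\[
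W(F)=\{v\in V:xv\in\cL(F)\}.
\]
\end{defn}

Thus $W(F)$ consists of the vectors $v$ for which an identity \eqref{eq:identity} exists.

\begin{lem}\label{lem:basic}
Let $F\in V(x)$.
\begin{enumerate}
\item If $H\in\cL(F)$, then $\cL(H)\subseteq\cL(F)$. In particular, $\cL(F\circ\gamma)=\cL(F)$ for every M\"obius transformation $\gamma$.
\item $W(F)$ is a $K$-subspace of $V$, and $K(x)\otimes_KW(F)\subseteq\cL(F)$.
\item If $\pi:V\to V'$ is a surjective linear map, then $\cL(\pi\circ F)=\pi(\cL(F))$.
\end{enumerate}
\end{lem}

\begin{proof}
A composition of non-constant functions is non-constant, which gives (1). If $v\in W(F)$, then $hv\in\cL(F)$ for every $h\in K(x)$: this holds by (1) if $h$ is non-constant, and by definition otherwise. This gives (2). For (3), note that $\pi$ maps the generators of $\cL(F)$ onto those of $\cL(\pi\circ F)$.
\end{proof}

A M\"obius transformation preserves the degrees of points. By (1), we may therefore assume in our constructions that $\infty$ is not a pole of $F$.

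\begin{lem}\label{lem:values}
Assume that $W(F)=V$. Then there exists $n$ such that, for every finite set $E\subset K$ containing the poles of $F$ in $K$, each element of $V$ has the form
\[
\sum_{i=1}^n\bigl(F(x_i)-F(y_i)\bigr),\qquad x_i,y_i\in K\smallsetminus E.
\]
\end{lem}

\begin{proof}
Fix $v\in V$ and an identity \eqref{eq:identity}. For all but finitely many $t\in K$, all the values $g_i(t)$ lie in $K\smallsetminus E$. Any $c\in K$ is a difference $t-t'$ of two such elements, and then
\[
cv=\sum_{i=1}^N\epsilon_i\bigl(F(g_i(t))-F(g_i(t'))\bigr).
\]
A sign $\epsilon_i=-1$ is absorbed by exchanging the two arguments. Now let $v$ run over a basis of $V$ and add.
\end{proof}

For $V=K$, the next proposition gives Poonen's theorem \cite{Poo04}. We include a proof since we need it for vector-valued functions.

\begin{prop}\label{prop:split}
Let $F\in V(x)$ be non-constant, and assume that all of its poles are rational. Then $W(F)\neq0$.
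\end{prop}

\begin{proof}
We may assume that $\infty$ is not a pole, and write
\[
F(x)=F(\infty)+\sum_p\sum_{i=1}^k\frac{a_{p,i}}{(x-p)^i},\qquad a_{p,i}\in V,
\]
where $p$ runs over the poles. For $1\leq j\leq k$, let $V_j$ be the $K$-span of the $a_{p,i}$ with $i\geq j$. Let $M$ be the set of finite sums
\[
H=\sum_{b\in K}\sum_{j=1}^k\frac{v_{b,j}}{(x-b)^j},\qquad v_{b,j}\in V_j,
\]
and put $\sigma_j(H)=\sum_bv_{b,j}$.

The group algebra $A$ of $(K,+)$ over $\Q$ acts on $V(x)$ by translations of the variable. Let $I$ be its augmentation ideal. Then $M\simeq A\otimes_\Q\bigoplus_jV_j$ is a finitely generated $A$-module, and $\sigma=(\sigma_1,\dots,\sigma_k)$ identifies $M/IM$ with $\bigoplus_jV_j$.

For $t\in K\smallsetminus\{p\}$ and $c\in K^\times$ we have
\begin{equation}\label{eq:expansion}
\Bigl(t+\frac cx-p\Bigr)^{-i}=(t-p)^{-i}\Bigl(1+\frac{b}{x-b}\Bigr)^i,\qquad\text{where }b=\frac{c}{p-t}.
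\end{equation}
Hence, if $t$ is not a pole, the function $F_{t,c}(x)=F(t+c/x)-F(t)$ lies in $M\cap\cL(F)$, and
\[
\sigma_j(F_{t,c})=(-c)^j\sum_p\sum_{i\geq j}\binom ij\frac{a_{p,i}}{(t-p)^{i+j}}.
\]

We claim that the vectors $\sigma(F_{t,c})$ span $\bigoplus_jV_j$ over $\Q$. Replacing $c$ by $c,2c,\dots,kc$ and inverting a Vandermonde matrix, we see that their span contains each component $\sigma_j(F_{t,c})$ separately. The $j$-th powers span $K$ over $\Q$, by finite differences, so the span contains all $K$-multiples of these components. For fixed $j$, the functions $t\mapsto(t-p)^{-i-j}$ are linearly independent over $K$. Therefore the vectors $\sigma_j(F_{t,1})$ span $V_j$ over $K$, and the claim follows.

Let $M'\subseteq M$ be the submodule generated by the $F_{t,c}$. By the claim and Lemma \ref{lem:nakayama}, there is $\beta\in1+I$ with $\beta M\subseteq M'$. Choose a pole $p_0$. Applying \eqref{eq:expansion} to the other poles gives
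\[
F_0(x):=F(p_0+1/x)=Q(x)+H(x),
\]
where $Q$ is a non-constant polynomial and $H\in M$. Both $\beta F_0$ and $\beta H\in M'$ have positive integer multiples in $\cL(F)$, and hence so does $\beta Q$. Since $\beta\in1+I$, the polynomial $\beta Q$ has the same leading term as $Q$. Thus $\cL(F)$ contains a non-constant polynomial. Taking finite differences, we obtain one of degree exactly one.
\end{proof}

\section{Main cancellation results}\label{sec:cancellation}

\subsection{Quadratic poles}

The following lemma constructs the transformations used in Step (2). It involves only the positions of the poles.

\begin{lem}\label{lem:configuration}
Let $\theta_1,\dots,\theta_r$ be pairwise non-conjugate elements of degree two over $K$. Let $\Pi\subset K$ be a finite set, let $p\in\Pi$, and let $n\geq1$. Then there is a non-empty finite family $(\phi_\omega)_{\omega\in\Omega}$ of M\"obius transformations such that:
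\begin{enumerate}
\item For each $j$, the set $\{\phi_\omega(\theta_j):\omega\in\Omega\}$ has at most $4|\Omega|/n$ elements.
\item $\phi_\omega(p)\notin\phi_{\omega'}(\Pi)$ whenever $\omega\neq\omega'$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $\theta_j=u_j+\delta_j$ with $u_j,\delta_j^2\in K$, and let $N_j(t)=(t-u_j)^2-\delta_j^2$. These are distinct monic irreducible polynomials over $K$. Choose distinct prime numbers $\ell_1,\dots,\ell_r$, and put
\[
\nu_j(t)=\frac{\ell_jN_j(t)}{N_j(p)},\qquad\delta_j'=\frac{\ell_j\delta_j}{N_j(p)}.
\]
We will use transformations of the form $\phi(x)=b+a/(t-x)$. Since $1/(t-\theta_j)=(t-u_j+\delta_j)/N_j(t)$, they satisfy
\begin{equation}\label{eq:image}
\phi(\theta_j)=\Bigl(b+\frac{a(t-u_j)}{N_j(t)}\Bigr)+\frac{a}{\nu_j(t)}\,\delta_j'.
\end{equation}

\emph{Choice of the parameters.} Let $t_1,\dots,t_n$ be indeterminates. Let $R$ be the ring obtained from $K[t_1,\dots,t_n]$ by inverting all the $N_j(t_i)$, and let $\Gamma\subset R^\times$ be the group generated by all the $\nu_j(t_i)$. By Lemma \ref{lem:folner} applied to $\Gamma$, there is a non-empty finite set $\cA\subset\Gamma$ such that
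\[
\cA'=\{a/\nu_j(t_i):a\in\cA,\ i\leq n,\ j\leq r\}
\]
has at most $2|\cA|$ elements. By the same lemma applied to $(R,+)$, there is a non-empty finite set $\cB\subset R$ such that
\[
\cB'=\Bigl\{b+\frac{a(t_i-u_j)}{N_j(t_i)}:b\in\cB,\ a\in\cA,\ i\leq n,\ j\leq r\Bigr\}
\]
has at most $2|\cB|$ elements. Set $\Omega=\{1,\dots,n\}\times\cA\times\cB$, and for $\omega=(i,a,b)$ put
\[
\phi_\omega(x)=b+\frac{a}{t_i-x}.
\]
By \eqref{eq:image}, we have $\phi_\omega(\theta_j)\in\cB'+\cA'\delta_j'$. This set has at most $4|\cA||\cB|=4|\Omega|/n$ elements.

\emph{Separation of the rational points.} We first observe that for each $i$, the substitution $t_i=p$ is injective on $\Gamma$. Indeed, it sends $\prod_{i',j}\nu_j(t_{i'})^{e_{i'j}}$ to
\[
\prod_j\ell_j^{e_{ij}}\cdot\prod_{i'\neq i}\prod_j\nu_j(t_{i'})^{e_{i'j}}.
\]
By unique factorization of polynomials and of integers, this equals $1$ only if all the exponents vanish.

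Now let $\omega=(i,a,b)$, $\omega'=(i',a',b')$ and $p'\in\Pi$, and suppose that $\phi_\omega(p)=\phi_{\omega'}(p')$ in $K(t_1,\dots,t_n)$, that is,
\[
b+\frac{a}{t_i-p}=b'+\frac{a'}{t_{i'}-p'}.
\]
At the generic point of the hyperplane $t_i=p$, the elements of $R$ are regular and those of $\Gamma$ are units. So the left side has a pole along this hyperplane, which forces $i'=i$ and $p'=p$. Comparing residues shows that $a$ and $a'$ agree when $t_i=p$. By the observation above $a=a'$, and hence also $b=b'$. Thus the finitely many differences $\phi_\omega(p)-\phi_{\omega'}(p')$, with $\omega\neq\omega'$ and $p'\in\Pi$, are non-zero rational functions of $t_1,\dots,t_n$.

\emph{Specialization.} Choose a point of $(K\smallsetminus\Pi)^n$ at which none of these differences vanishes, and evaluate there, keeping the index set $\Omega$. The $N_j$ have no roots in $K$, so the elements of $R$ take values in $K$ and those of $\Gamma$ take values in $K^\times$. Each $\phi_\omega$ therefore becomes a M\"obius transformation over $K$, and (2) holds. Evaluation does not increase the sizes of $\cA'$ and $\cB'$, so (1) holds as well.
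\end{proof}

\begin{prop}\label{prop:quadratic}
Let $F\in V(x)$. Assume that every pole of $F$ has degree at most two, and that at least one is rational. Then $\cL(F)$ contains a non-constant function all of whose poles are rational.
\end{prop}

\begin{proof}
We may assume that $\infty$ is not a pole, and that some pole is irrational. Let $\Pi$ be the set of rational poles, and fix $p\in\Pi$. Let $\theta_1,\dots,\theta_r$ represent the conjugate pairs of irrational poles, and let $k$ bound the orders of all poles. Apply Lemma \ref{lem:configuration} with $n>8rk\dim_\Q V$, and consider
\[
H=\sum_{\omega\in\Omega}c_\omega\,F\circ\phi_\omega^{-1}
\]
with unknown coefficients $c_\omega\in\Q$.

The poles of $F\circ\phi_\omega^{-1}$ are the images under $\phi_\omega$ of the poles of $F$, and they have the same orders. So every irrational pole of $H$ is conjugate to one of the points $\phi_\omega(\theta_j)$, and there are at most $4r|\Omega|/n$ of these. The principal part of $H$ at such a point depends linearly on $(c_\omega)$. It lies in $(V\otimes_KK(\theta_j))^k$, which has dimension $2k\dim_\Q V$ over $\Q$. The vanishing of all these principal parts is therefore a system of at most
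\[
\frac{8rk\dim_\Q V}{n}\,|\Omega|<|\Omega|
\]
homogeneous linear equations over $\Q$. Choose a non-zero integer solution. Then $H\in\cL(F)$, and since $H$ is defined over $K$, it has no irrational poles.

Finally, pick $\omega$ with $c_\omega\neq0$. By Lemma \ref{lem:configuration}(2), the rational point $\phi_\omega(p)$ is a pole of the summand indexed by $\omega$ and of no other summand. Hence it is a pole of $H$, and $H$ is non-constant.
\end{proof}

\subsection{Cubic poles}

Let $m(x)=x^3-ax-b\in K[x]$ be irreducible, let $\theta$ be a root, and put $L=K(\theta)$. For $s\in\Z$ define
\[
q_s(x)=\frac{m(x)-m(s)}{x-s}=x^2+sx+s^2-a,
\]
and
\begin{equation}\label{eq:secant}
g_s(x)=x-\frac{m(x)}{q_s(x)}=s-\frac{m(s)}{q_s(x)}.
\end{equation}
This is one step of the secant method for $m$, started from $x$ and $s$. Since $m(s)\neq0$, the second expression shows that $g_s$ has degree two and that $g_s(\infty)=s$.

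\begin{lem}\label{lem:secant}
The maps $g_s$ have the following properties:
\begin{enumerate}
\item $g_s(-s-x)=g_s(x)$, and the fiber of $g_s$ over any root $\theta'$ of $m$ consists of the two distinct points $\theta'$ and $-s-\theta'$.
\item For any finite set $\Pi\subset K$, there are infinitely many positive integers $s$ such that every point of $g_s^{-1}(\Pi)$ has degree exactly two.
\item Let $F\in V(x)$ have a pole of order at most $k$ at $\theta$, and let $P=\bigoplus_{j=1}^k(V\otimes_KL)\xi^{-j}$. Then
\[
\lim_{s\to\infty}\pp F(g_s(\theta+\xi))=\pp F(\theta+\xi)\qquad\text{in }P\otimes_\Q\R.
\]
\end{enumerate}
\end{lem}

\begin{proof}
(1) We have $q_s(-s-x)=q_s(x)$. Also $q_s(\theta')=m(s)/(s-\theta')\neq0$, so $g_s(\theta')=\theta'$ by \eqref{eq:secant}. The points $\theta'$ and $-s-\theta'$ are distinct because $\theta'\notin K$, and they exhaust the fiber because $\deg g_s=2$.

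(2) Let $p\in\Pi$ and $s\notin\Pi$. The fiber $g_s^{-1}(p)$ is the set of roots of the quadratic polynomial $q_s(x)-m(s)/(s-p)$, whose discriminant is
\[
\Delta_p(s)=4a-3s^2+\frac{4m(s)}{s-p}.
\]
For each $p\in\Pi$ choose a different prime $\ell_p$ that splits completely in $K$, and a normalized valuation $w_p$ of $K$ above it. We take $\ell_p$ so large that $a$, $b$ and $p$ are integral at $w_p$ and $2m(p)$ is a unit. The completion at $w_p$ is $\Q_{\ell_p}$, so the condition $w_p(s-p)=1$ holds for all integers $s$ in a suitable class modulo $\ell_p^2$. By the Chinese remainder theorem, infinitely many positive integers $s$ satisfy all of these conditions. For such $s$ we have $w_p(\Delta_p(s))=-1$, so $\Delta_p(s)$ is not a square in $K$.

(3) Put $\varepsilon=1/s$. By \eqref{eq:secant}, we have $g_s(\theta+\xi)=\theta+\xi u$, where
\[
u=1-\varepsilon^2\,\frac{m(\theta+\xi)/\xi}{1+\varepsilon(\theta+\xi)+\varepsilon^2((\theta+\xi)^2-a)}.
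\]
Regard $\varepsilon$ as a variable, and let $\mathcal{O}\subset L(\varepsilon)$ be the local ring at $\varepsilon=0$. Then $u\in\mathcal{O}[[\xi]]$ is congruent to $1$ modulo $\varepsilon$, so it is a unit. It follows that the coefficients of $\pp F(\theta+\xi u)$ are rational functions of $\varepsilon$, regular at $0$, whose values at $0$ are the coefficients of $\pp F(\theta+\xi)$. This gives the stated limit under every complex embedding of $L$, and hence in $P\otimes_\Q\R$.
\end{proof}

\begin{prop}\label{prop:cubic}
Let $F\in V(x)$ have exactly three irrational poles and at least one rational pole. Then $\cL(F)$ contains a function that has a rational pole, and all of whose poles have degree at most two.
\end{prop}

\begin{proof}
The three irrational poles form a single Galois orbit. After a M\"obius transformation, we may assume that $\infty$ is not a pole and that these three poles have trace zero. They are then the roots of an irreducible polynomial $m(x)=x^3-ax-b$, and we use the notation above.

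By Lemma \ref{lem:secant}(2), there is an infinite set $S$ of positive integers such that for $s\in S$, all preimages under $g_s$ of the rational poles of $F$ have degree two. For $s\in S$, the poles of $F\circ g_s$ are thus the conjugates of $\theta$, the conjugates of $-\theta-s$, and some points of degree two. None of them is rational.

\emph{The principal parts at $\theta$.} Let $P$ be as in Lemma \ref{lem:secant}(3), and put
\[
v=\pp F(\theta+\xi),\qquad v_s=\pp F(g_s(\theta+\xi)).
\]
These lie in $P$, since $g_s$ is unramified at $\theta$. The $\Q$-span of $\{v_s:s\in S,\ s\geq s_0\}$ decreases with $s_0$. As $\dim_\Q P$ is finite, it equals a fixed subspace $P_0$ for all large $s_0$. By Lemma \ref{lem:secant}(3),
\[
v\in(P_0\otimes_\Q\R)\cap P=P_0.
\]
Let $d=\dim_\Q P_0$. By the definition of $P_0$, we can choose
\[
s_1<\dots<s_d<s_{d+1}<\dots<s_{2d}
\]
in $S$ such that both $(v_{s_1},\dots,v_{s_d})$ and $(v_{s_{d+1}},\dots,v_{s_{2d}})$ are bases of $P_0$.

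\emph{Recording the cubic poles.} Let $A=\Q[T,T^{-1}]$ act on $V(x)$ by $(TH)(x)=H(x+1)$, and let $M$ be the $A$-module generated by $F$ and the functions $F\circ g_s$ with $s\in S$. For $H\in M$, define an element of $(A\otimes_\Q P)^2$ by
\[
\rho(H)=\Bigl(\sum_{n\in\Z}T^n\pp H(\theta-n+\xi),\ \sum_{n\in\Z}T^n\pp H(-\theta-n-\xi)\Bigr).
\]
The map $\rho$ is $A$-linear. Every pole of $H$ of degree greater than two is conjugate to a point $\pm\theta-n$ with $n\in\Z$. Hence, if $\rho(H)=0$, all poles of $H$ have degree at most two.

The points $\pm\theta-n$ are pairwise non-conjugate. Indeed, the trace $-3n$ determines $n$, while $\theta$ and $-\theta$ have the distinct norms $b$ and $-b$. Together with Lemma \ref{lem:secant}(1), this gives
\[
\rho(F)=(v,0),\qquad\rho(F\circ g_s)=(v_s,T^sv_s).
\]

\emph{Cancellation.} Use $v_{s_1},\dots,v_{s_d}$ as a basis of $P_0$, and let $X\in\mathrm{GL}_d(\Q)$ be the matrix whose columns are $v_{s_{d+1}},\dots,v_{s_{2d}}$. The $2d$ vectors $\rho(F\circ g_{s_i})\in(A\otimes_\Q P_0)^2$ are the columns of
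\[
\begin{pmatrix}I_d&X\\D&XD'\end{pmatrix},\qquad
\begin{aligned}
D&=\mathrm{diag}(T^{s_1},\dots,T^{s_d}),\\
D'&=\mathrm{diag}(T^{s_{d+1}},\dots,T^{s_{2d}}).
\end{aligned}
\]
The determinant of this matrix is $\det(X-DXD'^{-1})\det D'$. It is non-zero, because $X$ is invertible and the entries of $DXD'^{-1}$ involve only negative powers of $T$. Since $v\in P_0$, Cramer's rule gives $\beta,\beta_1,\dots,\beta_{2d}\in A$, with $\beta\neq0$, such that
\[
\beta\rho(F)=\sum_{i=1}^{2d}\beta_i\,\rho(F\circ g_{s_i}).
\]
Clearing denominators, we may assume that they have integer coefficients. Then
\[
H=\beta F-\sum_{i=1}^{2d}\beta_i(F\circ g_{s_i})
\]
lies in $\cL(F)$ and satisfies $\rho(H)=0$.

\emph{A rational pole survives.} Choose a rational pole $p$ of $F$ such that none of $p-1,p-2,\dots$ is a pole of $F$. Let $T^e$ be the highest power of $T$ occurring in $\beta$. Then $p-e$ is a pole of $T^eF$, but not of $T^{e'}F$ for any $e'<e$. The functions $\beta_i(F\circ g_{s_i})$ have no rational poles. Hence $p-e$ is a pole of $H$.
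\end{proof}

\section{Proof of the main results}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:D}]
Assume (2). Given $\lambda\neq0$, choose $v$ with $\lambda(v)\neq0$ and apply $\lambda$ to \eqref{eq:identity}. The left side has a pole at $\infty$. So one of the points $g_i(\infty)\in\PP^1(K)$ is a pole of $\lambda\circ F$.

Now assume (1), and suppose that $W=W(F)$ is a proper subspace of $V$. Let $\pi:V\to V/W$ be the projection, and put $\overline F=\pi\circ F$. The poles of $\overline F$ form a Galois-stable subset of the poles of $F$, so they form an admissible set. Applying (1) to a non-zero form vanishing on $W$, we see that $\overline F$ has a rational pole.

There is a function $H_1\in\cL(\overline F)$ that has a rational pole, and all of whose poles have degree at most two. Indeed, either $\overline F$ is such a function, or it has exactly three irrational poles and Proposition \ref{prop:cubic} applies. By Proposition \ref{prop:quadratic}, there is a non-constant $H_2\in\cL(H_1)$ with only rational poles. By Proposition \ref{prop:split} and Lemma \ref{lem:basic}(1), there is $v\in V\smallsetminus W$ with
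\[
x\,\pi(v)\in\cL(H_2)\subseteq\cL(\overline F).
\]
By Lemma \ref{lem:basic}(3), we have $xv+H\in\cL(F)$ for some $H\in K(x)\otimes_KW$. But $H\in\cL(F)$ by Lemma \ref{lem:basic}(2). Hence $v\in W$, a contradiction. Thus $W(F)=V$, which is (2).
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:A} and \ref{thm:B}]
Theorem \ref{thm:A} follows from Theorem \ref{thm:D} with $V=K$, together with Lemma \ref{lem:values}.

We turn to Theorem \ref{thm:B}. If $f$ has no pole in the compact space $\PP^1(K_v)$, then it is bounded there. For each $n$, the left side of \eqref{eq:waring} then lies in a bounded subset of $K_v$, which cannot contain $K$. So (1) implies (2). Lemma \ref{lem:local} shows that (2) implies (3). If (3) holds, then at most three poles are irrational, and Theorem \ref{thm:A} gives (1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Let $V=\fg/\fg_2$, and let $F\in V(x)$ be the composition of $\varphi$ with the projection $G\to V$. The poles of $F$ lie in $\Sigma$, and $F$ satisfies condition (1) of Theorem \ref{thm:D}. Hence $W(F)=V$. The set
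\[
Y=\{\varphi(x)\varphi(y)^{-1}:x,y\in U(K)\}
\]
satisfies $1\in Y=Y^{-1}$. By Lemma \ref{lem:values}, some power of $Y$ maps onto $V$. By Lemma \ref{lem:unipotent}, a further power equals $G(K)$.

Conversely, suppose that $|\Sigma|\leq4$ and $Y^n=G(K)$. A non-trivial homomorphism $\chi:G\to\Ga$ is surjective on $K$-points. So every element of $K$ is a signed sum of $2n$ values of $\chi\circ\varphi$, and this function is unbounded at every place. It therefore has a pole over every completion, and by Lemma \ref{lem:local} it has a rational pole.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:sums}]
Theorem \ref{thm:A} applies in both cases. Suppose first that there are M\"obius transformations $\gamma_1,\dots,\gamma_l$ and $c_0\in K$ with
\begin{equation}\label{eq:positive}
f+f\circ\gamma_1+\dots+f\circ\gamma_l=c_0.
\end{equation}
Then $-f(y)=\sum_jf(\gamma_j(y))-c_0$ for all $y$ outside a finite set. Substituting this into \eqref{eq:waring}, we find that $c+nc_0$ is a sum of $n(l+1)$ values of $f$ for every $c\in K$, as required. This covers odd functions.

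Let $\deg f=3$. If $f$ has a triple pole, then after a M\"obius transformation it has the form $ax^3+bx+c$, and \eqref{eq:positive} holds with $\gamma_1(x)=-x$.

Suppose that $f$ has three simple poles $p,\alpha,\alpha'$, with $p$ rational. The unique involution $\sigma$ of $\PP^1$ fixing $\alpha$ and $\alpha'$ is defined over $K$, and its derivative at both points is $-1$. So the only poles of $h=f+f\circ\sigma$ are simple poles at $p$ and $\sigma(p)\neq p$. If $\tau$ is the involution fixing these two points, then $h+h\circ\tau$ has no poles, which again gives \eqref{eq:positive}.

In the remaining case, $f$ has one double and one simple pole, and both are rational. After a M\"obius transformation, $f(x)=ax^2+bx+d+e/x$ with $ae\neq0$, so that $f(x)+f(-x)=2ax^2+2d$. At every real place, $f$ takes arbitrarily large values of both signs near $0$. Given $c\in K$, weak approximation therefore gives infinitely many $x_0\in K^\times$ for which
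\[
s=\frac{c-8d-f(x_0)}{2a}
\]
is non-zero and positive at every real place. By Siegel's theorem \cite{Sie21}, every such element of $K$ is a sum of four squares, say $s=x_1^2+\dots+x_4^2$. The $K$-points of this smooth quadric are then Zariski dense, so the $x_i$ may be chosen outside any finite set. Thus
\[
c=f(x_0)+\sum_{i=1}^4\bigl(f(x_i)+f(-x_i)\bigr).
\]

Finally, a function of degree three without a rational pole is bounded on some $\PP^1(K_v)$, by Lemma \ref{lem:local}. This proves the last assertion.
\end{proof}

\end{document}
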